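\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\tC}{\widetilde C}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\brk}{brk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Decompositions of forms along curves]{Decompositions of forms along curves,\\ and an exact formula for the Waring rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

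\begin{abstract}
Ballico and Bernardi proved that if the rank and the border rank of a form of degree $d$ are different and have sum at most $2d+1$, then the schemes computing them agree away from a line. We prove that an irredundant Waring decomposition and an irredundant spanning scheme of total length less than $h(d+3-h)$ agree away from a curve of degree less than $h$. This covers total lengths up to about $d^2/4$, in any number of variables, and is sharp for $2\le h\le d/2$. We deduce an exact formula for the Waring rank of forms whose degree is large compared with their border rank. The formula disproves the conjectural bound $\rk\le d(\brk-1)$ in border rank $6$. We also show that no bound $\rk=O(d\cdot\brk)$ holds, and we answer a question of Picoco on Cayley--Bacharach sets.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$ of characteristic $0$. Let $R=K[x_0,\dots,x_m]$ be the coordinate ring of $\PP^m$, with $m\ge2$. By apolarity we regard a form $F$ of degree $d$ as a linear functional on $R_d$. The $d$-th powers of linear forms are then the multiples of evaluations at points. We write $\rk F$ and $\brk F$ for the symmetric (Waring) rank and border rank.

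For a finite scheme $Z\subset\PP^m$, let $\langle Z\rangle$ be the space of forms that kill $(I_Z)_d$. It is the span of the Veronese image of $Z$. We call $Z$ \emph{irredundant} for $F$ if $F\in\langle Z\rangle$ and no proper subscheme has this property. We write $Z^{\nr}$ for the union of the non-reduced connected components of $Z$. A \emph{curve} is a closed subscheme of pure dimension one without embedded points. It may be reducible or disconnected.

If $\brk F\le d+1$, then $F$ lies in the span of a smoothable scheme of degree $\brk F$ (\cite{BGI,BGL}; see \cite[Remark 1]{BB}). Hence $F$ has an irredundant scheme of degree at most $\brk F$.

\subsection*{Previous results}
Suppose that $\brk F<\rk F$ and $\brk F+\rk F\le2d+1$, and let $Z$ and $S$ compute the border rank and the rank. Ballico and Bernardi \cite[Theorem 1]{BB} proved that $Z=Z_1\sqcup S_2$ and $S=S_1\sqcup S_2$, where $Z_1$ and $S_1$ lie on a line, and that the line and $S_2$ are unique. The best related results that we know of are the following.

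\emph{Decompositions.} Ballico \cite{Bgap} described the possible ranks up to $2d+s-7$ in border rank $s$, for $s\ge5$ and $d\ge2s+2$. Ballico and Chiantini \cite{BC} classified the forms of rank less than $3d/2$ with two minimal decompositions. The possible ranks are known for binary forms (Sylvester, see \cite{CS}), in border rank at most $3$ \cite{BGI,LT}, in border rank $4$ \cite{BB4}, and in border rank $5$ for $d\ge9$ \cite{B5}.

\emph{Rank versus border rank.} Question 1 of \cite{BB} asks whether $\rk F\le d(\brk F-1)$. This is recorded as a conjecture in \cite{DGIJL}, and it holds in the cases of border rank $2$ to $5$ just listed. For border rank $s$ in general one has $\rk F\le4^sd$ \cite{DGIJL} and $\rk F\le s^{O(\sqrt s)}d$ \cite{Sh}.

\emph{Dependent sets of points.} A finite set is $CB(d)$ if every hypersurface of degree $d$ through all but one of its points contains the last one. Picoco \cite[Question 1.1]{Pi} asked whether a $CB(d)$ set with fewer than $h(d+3-h)$ points lies on a curve of degree $h-1$. This is known in the plane \cite{LP} (see also \cite{EP} for plane schemes), and in $\PP^m$ for $h=2$ \cite{BCD} and $h\le5$ \cite{Pi}. For larger $h$ there are versions with additional hypotheses \cite{Ban}, with exceptional points \cite{HKM}, or with non-sharp constants \cite[Lemma 5.6]{W}.

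\subsection*{New results}

\begin{mainthm}\label{A}
Let $2\le h\le(d+3)/2$. Let $Z\ne S$ be finite schemes in $\PP^m$, both irredundant for a form $F$ of degree $d$, with $S$ reduced. Suppose that
\[
\deg Z+\deg S<h(d+3-h).
\]
\begin{enumerate}
\item There is a curve $C$ of degree $e<h$ such that, with $Z_1=Z\cap C$, $S_1=S\cap C$ and $S_2=S\setminus C$,
\begin{equation}\tag{$*$}\label{split}
Z=Z_1\sqcup S_2,\qquad F=Q+\sum_{p\in S_2}M_p^d,\qquad Q\in\langle Z_1\rangle\cap\langle S_1\rangle,
\end{equation}
where $M_p^d\in\langle p\rangle$. Moreover $\deg(Z_1\cup S_1)\ge e(d+3-e)$. If $|S|=\rk F$, then $\rk F=\rk Q+|S_2|$.
\item If $\deg Z\le d+1$, then $C$ can be chosen reduced and contained in every curve of degree less than $h$ that satisfies \eqref{split}. We call it the curve of the pair $(Z,S)$.
\end{enumerate}
The bound is sharp. For $2\le h\le d/2$ there are $F,Z,S$ with $\deg Z=\brk F<\rk F=|S|$ and $\deg Z+|S|=h(d+3-h)$ for which no curve of degree less than $h$ satisfies \eqref{split}.
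\end{mainthm}

The case $h=2$ gives the theorem of Ballico and Bernardi (Remark \ref{recover}). The next cases allow total lengths $3d-1$, $4d-5$ and $5d-11$, and the last allows $\lfloor(d+3)^2/4\rfloor-1$.

Our second theorem identifies the curves that occur and computes the rank. Let $C$ be a reduced curve with normalization $\pi\colon\tC\to C$. Let $D(C,Z)$ be the smallest effective divisor $D$ on $\tC$ such that $\pi_*\cO_{\tC}(-D)$ is contained in the ideal of $Z\cap C$ in $\cO_C$. For $C\supset Z^{\nr}$ put
\[
c(C,Z)=|Z\setminus C|-\deg\omega_{\tC}-\deg D(C,Z).
\]
For non-reduced $Z$, let $e(Z)$ be the least degree of a reduced curve containing $Z^{\nr}$. Let $c(Z)$ be the least value of $c(C,Z)$ over all such curves of degree $e(Z)$. These two integers depend only on $Z\subset\PP^m$.

\begin{mainthm}\label{B}
Let $Z$ be a non-reduced scheme of degree $s$, irredundant for a form $F$ of degree $d\ge e(Z)^2+2s-3$. Then
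\[
\rk F=e(Z)\,d+c(Z).
\]
Take $h=e(Z)+1$ in Theorem \ref{A}. As $S$ runs over the minimal Waring decompositions of $F$, the curves of the pairs $(Z,S)$ are exactly the reduced curves $C\supset Z^{\nr}$ with $\deg C=e(Z)$ and $c(C,Z)=c(Z)$.
\end{mainthm}

For $Z$ on a line this is Sylvester's formula $\rk F=d+2-s$, in its full range $d\ge2s-2$. One always has $e(Z)\le4^s$ (Remark \ref{uniform}). So in each fixed border rank we obtain the rank of every form of large degree, in any number of variables.

\begin{mainthm}\label{C}
\begin{enumerate}
\item Let $F_d(z_0,\dots,z_5)$ be the coefficient of $xy^2$ in
\[
(z_0+z_1x+z_2y+z_3xy+z_4y^2+z_5xy^2)^d .
\]
For $d\ge9$ we have $\brk F_d=6$ and $\rk F_d\ge6d-24$. For $d\ge45$ we have $\rk F_d=6d-6$. In particular the inequality $\rk F\le d(\brk F-1)$ fails in every degree $d\ge25$.
\item For infinitely many $s$, and all $d\ge s^2$, there is an explicit form of degree $d$ and border rank $s$ whose rank is at least $\frac1{140}\,d\,s\sqrt{\log_2s}$.
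\end{enumerate}
\end{mainthm}

We do not claim that the thresholds on $d$ in Theorems \ref{B} and \ref{C} are optimal. The first step of our proof also answers Picoco's question.

\begin{maincor}\label{D}
For all $m,d$ and $h\ge2$, a $CB(d)$ set in $\PP^m$ with fewer than $h(d+3-h)$ points lies on a reduced curve of degree at most $h-1$.
\end{maincor}

We find the curve from a flat stretch in the first difference of a Hilbert function. This idea is due to Bigatti, Geramita and Migliore \cite{BGM}, and Wang \cite{W} uses it for Cayley--Bacharach sets. We apply it to non-reduced schemes with the sharp count, and then prove that the curve is reduced. Following Rosenlicht's duality for singular curves, we write the difference of two decompositions as the residue of a rational differential. The rank is found by counting its poles.

\section{Linear relations are supported on curves}

We use three standard results. Here $\gin$ is the generic initial ideal for the reverse lexicographic order.
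\begin{itemize}
\item[(F1)] (Macaulay) If $(b_i)$ is the Hilbert function of a standard graded algebra and $b_i\le i$, then $b_i\ge b_{i+1}\ge b_{i+2}\ge\cdots$.
\item[(F2)] \cite[\S2]{Gr} If $I\subset R$ is saturated, no minimal generator of $\gin I$ involves $x_m$. If $J$ is generated in degrees $\le j$ and $\gin J$ has no minimal generator of degree $j+1$, then $\gin J$ is generated in degrees $\le j$ and $J$ is $j$-regular (the crystallization principle).
\item[(F3)] (\cite{GLP}; see also \cite{Gi} for the reducible case) A reduced curve $C$ of degree $k$ is $k$-regular. So $I_C$ is generated in degrees $\le k$, and $R_t\to H^0(\cO_C(t))$ is onto for $t\ge k-1$.
\end{itemize}

A \emph{distribution of weight $d$} is a finite sum $\varphi=\sum_p\varphi_p$, where $\varphi_p$ is a linear functional on the stalk $\cO_{\PP^m}(d)_p$ that kills $\mathfrak m_p^N\cO(d)_p$ for some $N$. Functions act by $(g\varphi_p)(a)=\varphi_p(ga)$. Let $\Gamma(\varphi)$ be the finite scheme whose ideal at $p$ is $\{g:g\varphi_p=0\}$. It is the smallest scheme through which $\varphi$ factors. By counting dimensions, $\varphi_p$ freely generates the dual of $\cO_{\Gamma(\varphi)}(d)_p$ over $\cO_{\Gamma(\varphi),p}$.

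Let $[\varphi]$ be the functional induced on $R_d$. We call $\varphi$ \emph{null} if $[\varphi]=0$. We have $F\in\langle Z\rangle$ if and only if $F=[\alpha]$ for some $\alpha$ with $\Gamma(\alpha)\subset Z$. If $Z$ is irredundant, then $\Gamma(\alpha)=Z$.

For $f\in R_k$ with $k\le d$, the distribution $f\varphi$ has weight $d-k$, and it is null if $\varphi$ is. Locally $\cO_{\Gamma(f\varphi)}\cong f\cO_{\Gamma(\varphi)}$, so
\begin{equation}\label{residual}
\deg\Gamma(f\varphi)+\deg\bigl(\Gamma(\varphi)\cap V(f)\bigr)=\deg\Gamma(\varphi).
\end{equation}

\begin{proposition}\label{curve}
Let $\varphi\ne0$ be null of weight $d$, and let $\Gamma=\Gamma(\varphi)$. Then $\deg\Gamma\ge d+2$. If $2\le h\le(d+3)/2$ and $\deg\Gamma<h(d+3-h)$, then $\Gamma$ is a subscheme of a curve of degree less than $h$.
\end{proposition}

\begin{proof}
Let $H_\Gamma$ be the Hilbert function of $\Gamma$. Put $a_i=H_\Gamma(i)-H_\Gamma(i-1)$ and $G=\gin I_\Gamma$. By (F2), $(a_i)$ is the Hilbert function of $R/(G,x_m)$, and $\sum a_i=\deg\Gamma$. Since $\varphi$ is null, $H_\Gamma(d)<\deg\Gamma$. So $a_0,\dots,a_{d+1}$ are all positive, and $\deg\Gamma\ge d+2$.

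For the second claim we use the identity
\[
\sum_{i=0}^{d+1}\min(i+1,\,h,\,d+2-i)=h(d+3-h).
\]
It gives an index $i\le d+1$ with $a_i\le\min(i,h-1,d+1-i)$. By (F1), $a_i\ge\dots\ge a_{d+1}$. If this sequence were strictly decreasing, we would have $a_i\ge d+2-i$. Hence there is $j\le d$ with
\[
a_j=a_{j+1}=:k\le\min(j,h-1).
\]

Let $G'$ and $J$ be the ideals generated by the elements of degree $\le j$ of $G$ and of $I_\Gamma$. By (F1), the Hilbert function of $R/(G',x_m)$ is at most $k$ in all degrees $\ge j$. Since $a_{j+1}=k$, the ideal $G$ has no minimal generator of degree $j+1$. Since $G'\subset\gin J\subset G$, neither does $\gin J$. By (F2), $\gin J=G'$ and $J$ is $j$-regular.

Thus $Y=V(J)$ contains $\Gamma$, and the first difference of its Hilbert polynomial is a constant at most $k$. Also $R_d\to H^0(\cO_Y(d))$ is onto, so $\varphi$ kills all of $H^0(\cO_Y(d))$.

Let $\mathcal T\subset\cO_Y$ be the largest ideal of finite length. Then $\varphi$ kills $H^0(\mathcal T(d))=\bigoplus_p\mathcal T(d)_p$. Hence $\mathcal T_p\varphi_p=0$ for every $p$, and $\Gamma$ lies in the subscheme $C\subset Y$ defined by $\mathcal T$. This subscheme is nonempty and has no isolated or embedded points. It is therefore a curve of degree at most $k$.
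\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Let $\Gamma\neq\emptyset$ be $CB(d)$. Each point occurs in some linear relation among the evaluations on $R_d$ at the points of $\Gamma$. So a general relation is a null distribution $\varphi$ with $\Gamma(\varphi)=\Gamma$. Put $h'=\min(h,d+3-h)$. Since $d+2\le|\Gamma|<h'(d+3-h')$, we have $h'\ge2$. Apply Proposition \ref{curve} with $h'$ and take the reduced curve.
\end{proof}

When $\Gamma$ is not reduced, passing to the reduced curve needs an argument.

\begin{lemma}\label{reduced}
Let $\varphi$ be null of weight $d$. Suppose that $\Gamma=\Gamma(\varphi)$ lies on a curve $C$ of degree $e\le(d+1)/2$, and that $\deg\Gamma^{\nr}\le d+1$. Then $\Gamma\subset C_{\red}$.
\end{lemma}

\begin{proof}
Suppose not. Then $k=\deg C_{\red}\le e-1$. By (F3) there is $f\in(I_{C_{\red}})_k$ with $f\varphi\ne0$. This distribution is null of weight $d'=d-k\ge(d+1)/2$. Put $\Delta=\Gamma(f\varphi)$. As $f$ kills the reduced components of $\Gamma$, we have $\Delta\subset\Gamma^{\nr}$, and \eqref{residual} gives
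\[
\deg\Delta+\deg(\Gamma^{\nr}\cap V(f))=\deg\Gamma^{\nr}\le2d'.
\]
By Proposition \ref{curve} with $h=2$, the scheme $\Delta$ lies on a line $L$, and $\deg\Delta\ge d'+2$.

If $L\subset C_{\red}$, then $\Delta\subset\Gamma^{\nr}\cap V(f)$. This gives $2(d'+2)\le2d'$, which is absurd. Otherwise a general hyperplane $H\supset L$ contains no component of $C$. Since $C$ has no embedded points, $\deg\Delta\le\deg(C\cap H)=e\le d'$. This is again absurd.
\end{proof}

\section{Residues on a reduced curve}

In this section $C$ is a reduced curve of degree $e$, with components $C_i$ of degree $e_i$. Write $\omega=\omega_{\tC}$, and let $\deg_i$ denote degree on the normalization $\tC_i$ of $C_i$. Let
\[
\delta(C)=\operatorname{length}(\pi_*\cO_{\tC}/\cO_C)=\chi(\cO_{\tC})-\chi(\cO_C).
\]
Fix a finite subscheme $X\subset C$, and put $D=\sum D_qq=D(C,X)$. Let $D_0=D(C,\emptyset)$ be the conductor. If $p\in X$ or $p$ is singular, then $\pi_*\cO(-D)_p$ is a proper ideal of $\cO_{C,p}$, so it lies in $\mathfrak m_p$. Hence the support of $D$ is $\pi^{-1}(X\cup\operatorname{Sing}C)$.

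A rational section $\sigma$ of $\omega(-d)$ defines a distribution $\res\sigma$ of weight $d$ by
\[
(\res_p\sigma)(a)=\sum_{\pi(q)=p}\operatorname{Res}_q(a\sigma).
\]
It is null, by the residue theorem. The poles of $\sigma$ over $p$ are bounded by $D$ if and only if $\res_p\sigma$ kills $\pi_*\cO(-D)(d)_p$. In particular they are so bounded if $\res_p\sigma$ factors through $X$.

\begin{lemma}\label{adjoint}
We have $\deg_i\omega(D)\le e_i(e-3+\deg X)$ for every $i$.
\end{lemma}

\begin{proof}
A general projection maps $C$ birationally onto a reduced plane curve of degree $e$. The conductor $D'$ of that curve satisfies $D_0\le D'$, and $\omega(D')\cong\cO_{\tC}(e-3)$ by adjunction. Choose $f\in I_X$ of degree $\deg X$ that vanishes on no component of $C$. Then $D\le D_0+\operatorname{div}(f)$, and the claim follows.
\end{proof}

\begin{lemma}\label{local}
\begin{enumerate}
\item We have $\deg D\le2\delta(C)+\deg X$. Equivalently, $\deg\omega(D)\le\deg X-2\chi(\cO_C)$.
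\item Let $\alpha$ be a distribution of weight $d$ with $\Gamma(\alpha)=X$, and let $p\in\pi(D)$. There is a rational section $\sigma_p$ of $\omega(-d)$ with $\res_p\sigma_p=\alpha_p$ and with a pole of order exactly $D_q$ at each $q$ over $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p\in\pi(D)$ and trivialize $\cO(1)$ near $p$. Put
\[
E=(\pi_*\cO_D)_p=\bigoplus_{\pi(q)=p}K[t_q]/(t_q^{D_q}).
\]
Residues identify $E^*$ with the space of polar parts over $p$ bounded by $D$. Let $I\subset\cO_{C,p}$ be the ideal of $X$, and let $M\subset E^*$ be the annihilator of its image in $E$. If all elements of $M$ had pole order less than $D_q$ at some $q$, then $\pi_*\cO(-D+q)_p\subset I$. This contradicts the minimality of $D$. So a general $\sigma\in M$ has pole order exactly $D_q$ at every $q$ over $p$.

(1) For such $\sigma$, the pairing $(a,b)\mapsto\sum_q\operatorname{Res}_q(ab\sigma)$ on $E$ is nondegenerate. The images of $\cO_{C,p}$ and of $I$ are orthogonal to each other. Their codimensions are $\delta_p$ and $\delta_p+\deg X_p$, where $\delta_p$ is the contribution of $p$ to $\delta(C)$. So $\dim E\le2\delta_p+\deg X_p$. Sum over $p$, and use $\deg\omega=-2\chi(\cO_{\tC})$ for the second form.

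(2) The restriction map $M\to\cO_{X,p}^*$ to the linear dual is onto. The generators of this dual module form an open set, which contains $\alpha_p$. So a general $\sigma\in M$ has $\res_p\sigma=u\alpha_p$ for a unit $u\in\cO_{C,p}$. Take $\sigma_p=u^{-1}\sigma$.
\end{proof}

\begin{lemma}\label{global}
Let $\varphi$ be null of weight $d\ge e-1$, with $\Gamma(\varphi)\subset C$. Then $\varphi=\res\sigma$ for a rational section $\sigma$ of $\omega(-d)$.
\end{lemma}

\begin{proof}
Take $X=\Gamma(\varphi)$. Inside $H^0(\cO_D(d))$ consider the subspace
\[
W=H^0\bigl(\cO_C(d)/\pi_*\cO(-D)(d)\bigr)
\]
and the image $V$ of $H^0(\cO_{\tC}(d))$. A section on $\tC$ whose image lies in $W$ descends to $C$, so it comes from $R_d$ by (F3). Thus $\varphi$ is a functional on $W$ that kills $V\cap W$. Extend it to a functional on $H^0(\cO_D(d))$ that kills $V$. By Serre duality on $\tC$, the sequence
\[
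H^0(\omega(D)(-d))\to H^0(\cO_D(d))^*\to H^0(\cO_{\tC}(d))^*
\]
is exact, where the first map is given by residues. This provides $\sigma$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{proofA}

Write $F=[\alpha]=[\beta]$ with $\Gamma(\alpha)=Z$ and $\Gamma(\beta)=S$. Then $\varphi=\alpha-\beta$ is nonzero and null, and $\Gamma=\Gamma(\varphi)$ is contained in $Z\cup S$.

Suppose that $Z$ is non-reduced at $p$. Then $\beta_p=g\alpha_p$ for some $g$. This $g$ is not a unit, because $\mathfrak m_p\beta_p=0$ and $\mathfrak m_p\alpha_p\ne0$. So $\varphi_p=(1-g)\alpha_p$ has the same annihilator as $\alpha_p$. Therefore
\[
\Gamma^{\nr}=Z^{\nr}.
\]

\emph{Part (1).} Let $C$ be a curve of least degree $e$ containing $\Gamma$. Proposition \ref{curve} gives $e<h$. It also gives $\deg\Gamma\ge e(d+3-e)$, directly if $e=1$ and by the minimality of $e$ otherwise. We have $Z^{\nr}\subset C$, and $\alpha_p=\beta_p$ for $p\notin C$. So \eqref{split} holds with
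\[
Q=\Bigl[\sum_{p\in C}\alpha_p\Bigr]=\Bigl[\sum_{p\in C}\beta_p\Bigr],\qquad M_p^d=[\beta_p].
\]
The degree bound follows from $\Gamma\subset Z_1\cup S_1$. The claim on ranks follows from $\rk F\le\rk Q+|S_2|\le|S|$.

\emph{Part (2).} By Lemma \ref{reduced} and the minimality of $e$, the curve $C$ is reduced. By Lemma \ref{global}, $\varphi=\res\sigma$ on $C$. The section $\sigma$ is nonzero on every component, since otherwise $\Gamma$ would lie on the union of the other components.

Let $C'$ be any curve of degree less than $h$ satisfying \eqref{split}. Since $\deg Z\le d+1$, Proposition \ref{curve} shows that $\alpha$ is the only distribution on $Z$ representing $F$. Since $S$ is reduced and irredundant, $\beta$ is the only one on $S$. So \eqref{split} for $C'$ gives $\alpha_p=\beta_p$ for $p\notin C'$, as well as $Z^{\nr}\subset C'$. Hence $\Gamma\subset C'$, and $\Gamma\subset C'_{\red}$ by Lemma \ref{reduced}.

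Suppose that a component $C_i$ of $C$ is not contained in $C'$. By (F3) some $f\in R_{h-1}$ vanishes on $C'_{\red}$ but not on $C_i$. Then $\res(f\sigma)=f\varphi=0$. So $f\sigma$ is a regular section of $\omega(D_0)(h-1-d)$, and it is nonzero on $\tC_i$. By Lemma \ref{adjoint}, the degree of this bundle on $\tC_i$ is at most $e_i(e+h-4-d)$. This is negative, because $e+h\le2h-1\le d+2$. The contradiction shows that $C\subset C'$.

\emph{Sharpness.} Let $2\le h\le d/2$, and let $F$ be the ternary monomial with exponents $(1,h-1,d-h)$. Its apolar ideal in three variables is $(x_0^2,x_1^h,x_2^{d-h+1})$. So $F$ lies in the span of each of the plane schemes
\[
Z=V(x_0^2,\,x_1^h),\qquad S=V(x_1^h-x_0^h,\ x_2^{d-h+1}-x_0^{d-h+1}).
\]
The set $S$ has $h(d-h+1)$ points, and this number is $\rk F$ by \cite{CCG}. The scheme $Z$ is smoothable of degree $2h$, and the apolar algebra has dimension $2h$ in degree $h$. By the catalecticant bound, $\brk F=2h$ and $Z$ is irredundant. The total length is $h(d+3-h)$.

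Since $Z\cap S=\emptyset$, a curve satisfying \eqref{split} contains $S$. But $S$ has more than $h$ points on each of $h$ lines. A curve of degree less than $h$ through $S$ would contain all these lines, which is impossible. \qed

\begin{remark}\label{recover}
Assume the hypotheses of \cite[Theorem 1]{BB}, and apply Theorem \ref{A} with $h=2$ to an irredundant subscheme of $Z$. By \eqref{split} this subscheme is smoothable. So its degree is at least $\brk F$, and it equals $Z$. The line $C$ is determined by $Z$ alone, since it contains $Z^{\nr}\ne\emptyset$. It is also determined by $S$ alone, since $|S_1|\ge(d+3)/2$ and $|S_2|\le(d-1)/2$. Hence $C$ and $S_2=Z\setminus C=S\setminus C$ depend only on $F$. This recovers that theorem, including its uniqueness statement.
\end{remark}

\begin{corollary}\label{lowerbound}
Let $Z$ be non-reduced, of degree $s\le d+1$, and irredundant for $F$. If $2\le h\le\min(e(Z),(d+3)/2)$, then $\rk F\ge h(d+3-h)-s$.
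\end{corollary}

\begin{proof}
Otherwise Theorem \ref{A}(2), applied to a minimal Waring decomposition, puts $Z^{\nr}$ on a reduced curve of degree less than $e(Z)$.
\end{proof}

\section{Proof of Theorem \ref{B}}

\begin{proposition}\label{lower}
In Theorem \ref{A}(2), the curve $C$ of the pair $(Z,S)$ satisfies $|S|\ge d\deg C+c(C,Z)$.
\end{proposition}

\begin{proof}
As in Section \ref{proofA}, write $\alpha-\beta=\res\sigma$ with $\sigma$ nonzero on every component. Put $D=D(C,Z)$, and let $p\in C$.

If $p\in Z$, then $\res_p\sigma$ factors through $Z_1$, so the poles over $p$ are bounded by $D$. If $p\notin Z$, then $\res_p\sigma=-\beta_p$ kills $\mathfrak m_p\cO(d)_p$. For singular $p$, this again bounds the poles by $D$. For smooth $p$, it allows at most a simple pole, and only when $p\in S_1$.

So $\sigma$ has at most $\deg D+|S_1|$ poles, counted with multiplicity. The divisor of $\sigma$ has degree $\deg\omega-d\deg C$. Hence $|S_1|\ge d\deg C-\deg\omega-\deg D$. Now add $|S_2|=|Z\setminus C|$.
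\end{proof}

\begin{proposition}\label{upper}
Let $Z$ be irredundant for $F$, of degree $s$. Let $C\supset Z^{\nr}$ be a reduced curve of degree $e$, and suppose that $d\ge2(e+s-2)$. Then $F$ has a Waring decomposition $S$ that satisfies \eqref{split} for $C$ and has $|S|\le de+c(C,Z)$.
\end{proposition}

\begin{proof}
Write $F=[\alpha]$ with $\Gamma(\alpha)=Z$, and put $\alpha'=\sum_{p\in C}\alpha_p$. Then $\Gamma(\alpha')=Z\cap C$. Put $D=D(C,Z)$ and $\mathcal L=\omega(D)^{-1}(d)$. For $p\in\pi(D)$, choose $\sigma_p$ for $\alpha'$ as in Lemma \ref{local}(2). Then $\sigma_p^{-1}$ generates $\mathcal L$ at the points over $p$.

Let $g_i$ be the genus of $\tC_i$. By Lemma \ref{adjoint},
\begin{align*}
\deg_i\mathcal L(-D)&=de_i-2\deg_i\omega(D)+2g_i-2\\
&\ge e_i\bigl(d-2(e-3+s)\bigr)+2g_i-2\ \ge\ 2g_i.
\end{align*}
So $\mathcal L(-D)$ is globally generated and $H^1(\mathcal L(-D))=0$. Hence some $b_0\in H^0(\mathcal L)$ agrees with the sections $\sigma_p^{-1}$ along the divisor $D$. The linear system spanned by $b_0$ and $H^0(\mathcal L(-D))$ has no base points. By Bertini's theorem, a general $b\in b_0+H^0(\mathcal L(-D))$ has $\deg\mathcal L$ simple zeros, all outside $D$. Let $S_1\subset C$ be their image.

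Regard $\sigma=b^{-1}$ as a rational section of $\omega(-d)$. Over $p\in\pi(D)$ we have $b\sigma_p\equiv1$ modulo $\cO(-D)$. So $\sigma-\sigma_p$ has no pole there, and $\res_p\sigma=\alpha_p$. The other poles of $\sigma$ are simple and lie over $S_1$. Since $\res\sigma$ is null, $Q=[\alpha']$ lies in $\langle S_1\rangle$. Take $S=S_1\sqcup(Z\setminus C)$. It has $\deg\mathcal L+|Z\setminus C|=de+c(C,Z)$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $e=e(Z)$. By Lemma \ref{adjoint}, $c(C,Z)$ is bounded below on curves of degree $e$. So the minimum $c(Z)$ is attained, say by $C_0$. By the minimality of $e$, every component of $C_0$ meets $Z^{\nr}$. Thus $\deg_i\omega(D)\ge-1$ on each component, and $c(Z)\le(s-2)+e$.

We have $d\ge e^2+2s-3\ge2(e+s-2)$. So Proposition \ref{upper} gives $\rk F\le ed+c(Z)$. Therefore
\[
\rk F+s\le ed+e+2s-2<(e+1)(d+2-e),
\]
where the last inequality is equivalent to $d>e^2+2s-4$. Also $s\le d+1$ and $e+1\le(d+3)/2$. So Theorem \ref{A}(2) applies, with $h=e+1$, to any minimal Waring decomposition $S$.

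The curve $C$ of the pair $(Z,S)$ contains $Z^{\nr}$ and has degree at most $e$, hence exactly $e$. Proposition \ref{lower} gives
\[
\rk F\ge ed+c(C,Z)\ge ed+c(Z).
\]
This proves the formula and shows that $c(C,Z)=c(Z)$.

Conversely, for any minimizing curve $C_0$, the decomposition given by Proposition \ref{upper} is minimal. Its curve has degree $e$ and is contained in $C_0$ by Theorem \ref{A}(2). So it equals $C_0$.
\end{proof}

\begin{remark}\label{uniform}
A connected scheme of length $k\ge2$ supported at $p$ lies in a $\PP^{k-1}$, and its ideal contains $\mathfrak m_p^k$. The ideal of $\binom{2k-3}{k-1}\le4^k$ general lines through $p$ in that $\PP^{k-1}$ is contained in $\mathfrak m_p^k$. Summing over components gives $e(Z)\le4^s$.

Now let $\brk F\le s$ and $d\ge16^s+2s$, and choose an irredundant $Z$ of degree at most $s$. If $Z$ is non-reduced, Theorem \ref{B} gives $\rk F$. If $Z$ is reduced, then $\rk F=\deg Z$ by the first claim of Proposition \ref{curve}.
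\end{remark}

\begin{example}
For $h\ge3$, the curve and the set $S_2$ can depend on $S$. Let $Z\subset\PP^2$ consist of a connected scheme of length $3$ on a smooth conic, together with three general points of the plane. Then $e(Z)=2$.

For a reduced conic $C\supset Z^{\nr}$, Lemma \ref{local}(1) gives $c(C,Z)\ge8-2\deg(Z\cap C)$, with equality if $C$ is smooth. The maximum $\deg(Z\cap C)=5$ is attained by exactly three such conics, all smooth. So for $d\ge13$ a general $F\in\langle Z\rangle$ has rank $2d-2$, and each of the three reduced points of $Z$ occurs as $S_2$. Here $\deg Z+\rk F=2d+4$.
\end{example}

\section{Proof of Theorem \ref{C}}

Let $A$ be a local Gorenstein $K$-algebra of dimension $s\ge2$ as a vector space. Choose a linear functional $\lambda$ on $A$ such that the pairing $\lambda(ab)$ is nondegenerate. Take $R=\operatorname{Sym}A$, so that $R_1=A$. The map $R\to A$ embeds $Z=\Spec A$ in $\PP^{s-1}$, and $Z$ spans this space. Let $p$ be its support.

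For $d\ge2$, the form $F(z)=\lambda(z^d)$ on $A$ is the functional $R_d\to A\xrightarrow{\lambda}K$. The first map is onto and $\lambda$ kills no nonzero ideal, so $Z$ is irredundant for $F$. The nondegeneracy of the pairing also shows that $F$ has $s$ essential variables, so $\brk F\ge s$. If the multiplication of $A$ is a limit of multiplications of reduced algebras, then $F$ is a limit of sums of $s$ powers, and $\brk F=s$.

We use Castelnuovo's estimate. If $C$ is a reduced curve of degree $e$ with general hyperplane section $T$, the sequences $0\to\cO_C(t-1)\to\cO_C(t)\to\cO_T(t)\to0$ give
\begin{equation}\label{cast}
h^1(\cO_C)\le\sum_{t\ge1}\bigl(e-H_T(t)\bigr).
\end{equation}
If $C$ is connected, then $H^0(\cO_C)=K$. In that case $T$ spans a hyperplane of the linear span of $C$.

\subsection*{Part (1)}
Let $A=K[x,y]/(x^2,y^3)$, and let $\lambda$ be the coefficient of $xy^2$. Then $F=F_d$. Since $A$ is the limit of $K[x,y]/(x^2-t,y^3-t)$, we have $\brk F_d=6$. We show that $e(Z)=6$ and $c(Z)=-6$. The two claims on the rank then follow from Corollary \ref{lowerbound} with $h=6$ and from Theorem \ref{B}.

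\emph{A sextic containing $Z$.} Let $C_0$ be parametrized by $(1:t^2:t^3:t^4:t^5:t^6)$. Its only singular point is the cusp $t=0$. The completed local ring there is $K[[t^2,t^3]]=K[[u^2,u^3]]$, where $u=t(1+t)^{1/6}$. The quotient of this ring by $u^6=t^6+t^7$ is isomorphic to $A$, via $x=u^3$ and $y=u^2$.

The ideal generated by $u^6$ is $K(t^6+t^7)+t^8K[[t]]$. So $1,t^2,\dots,t^6$ form a basis of the quotient. Hence this subscheme of $C_0$ is $Z$, in suitable coordinates. The divisor $D(C_0,Z)$ is $8$ times the point $t=0$. Thus $e(Z)\le6$ and $c(C_0,Z)=2-8=-6$.

\emph{No curve does better.} Let $C\supset Z$ be reduced of degree $e=e(Z)\le6$. All its components pass through $p$. So $C$ is connected, and it spans $\PP^5$. Hence $H_T(1)=5$ and $e\ge5$. Since $H_T$ increases strictly until it reaches $e$, \eqref{cast} gives $h^1(\cO_C)\le e-5$.

Suppose that $e=5$, and let $b$ be the number of branches of $C$ at $p$. Then $\chi(\cO_C)=1$, and $C$ has at most $b$ components. So $\delta(C)\le b-1$. The ring $\cO_{C,p}$ lies in the subring of $(\pi_*\cO_{\tC})_p$ of functions with equal values at the $b$ points over $p$. That subring has codimension $b-1$, so the two rings coincide.

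Hence $A$ is a quotient of $K[[t_1,\dots,t_b]]/(t_it_j:i\ne j)$. Two of the $t_i$ then give a basis of $\mathfrak m_A/\mathfrak m_A^2$ and have product zero. This is impossible, because a product of two independent linear forms in $x,y$ is not a multiple of $x^2$.

So $e=6$ and $\chi(\cO_C)\ge0$. Lemma \ref{local}(1) now gives $c(C,Z)\ge-6$. \qed

\subsection*{Part (2)}
Let $n\ge16$ and $B=K[y_1,\dots,y_n]/(y_1,\dots,y_n)^{n+1}$. This algebra has dimension $\ell=\binom{2n}n$, and its part of degree $n$ has dimension $\ell/2$. Let $A=B\oplus B^*$, where the dual module $B^*$ is an ideal of square zero. Put $\lambda(b,\xi)=\xi(1)$. Then $A$ is local Gorenstein of dimension $s=2\ell\le4^n$, and
\[
F(b,\xi)=d\,\xi(b^{d-1}).
\]
The algebra $B$ is the limit, as $t\to0$, of the coordinate rings of the sets $\{t\gamma:\gamma\in\mathbb Z_{\ge0}^n,\ |\gamma|\le n\}$. So $A$ is a limit of products of copies of $K[\varepsilon]/(\varepsilon^2)$, and hence a limit of reduced algebras. Thus $\brk F=s$.

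We claim that
\begin{equation}\label{claim}
e(Z)\ge s\sqrt n/48 .
\end{equation}
Granting this, put $h=\lceil s\sqrt n/48\rceil$. For $d\ge s^2$ we have $2\le h\le d/4$. Corollary \ref{lowerbound} then gives
\[
\rk F\ge\tfrac34hd-s\ge\tfrac12hd\ge\frac{ds\sqrt n}{96}\ge\frac{ds\sqrt{\log_2s}}{140}.
\]

To prove \eqref{claim} we use the following case of the splitting theorem of Lovitz and Petrov \cite{LoP}. Let $v_1,\dots,v_N$ be nonzero vectors spanning a space of dimension $k$. If $N\le j(k-1)$, then the tensors $v_a^{\otimes j}$ can be divided into two nonempty sets whose spans meet only in $0$.

Let $C\supset Z$ be a reduced curve of degree $e$, and put $j=\lceil16e/\ell\rceil$. Call a point of a general hyperplane section $T$ \emph{separated} if some element of $R_j$ is nonzero at that point and vanishes on the rest of $T$. For each component $C_i$, the pairs $(x,H)$ with $x\in C_i\cap H$ form an irreducible variety, generically finite over the space of hyperplanes. Being separated is a constructible condition on this variety. So for general $H$, either all points of $C_i\cap H$ are separated or none is. Let $C'$ be the union of the components of the first kind, and let $C''$ be the union of the others.

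\emph{Step 1: $\delta(C')\le je$.} The set $T\cap C'$ imposes independent conditions in all degrees $\ge j$. So $h^1(\cO_{C'})\le(j-1)e$ by \eqref{cast}. The normalization of $C'$ has $\chi(\cO)\le e$, and the bound follows.

\emph{Step 2: the space $U\subset R_1$ of linear forms vanishing on $C''$ has codimension at most $\ell/4$.} Divide the tensors $x^{\otimes j}$, for $x\in T$, into as many blocks as possible whose spans are linearly independent. A block with one element is a separated point. Any other block consists of points spanning a vector space of some dimension $k\ge2$. By the splitting theorem, it has more than $j(k-1)\ge jk/2$ elements. Hence $T\cap C''$ spans a vector space of dimension at most $2e/j$.

An irreducible curve lies in the span of two general hyperplane sections. So $C''$ spans a vector space of dimension at most $4e/j\le\ell/4$.

\emph{Step 3: $C'$ contains most of $\Spec B$.} Let $I\subset A$ be the image of $I_{C'}$. Since $U\cdot I_{C'}\subset I_C\subset I_Z$, we have $U\cdot I=0$ in $A$. The nondegenerate pairing on $A$ then gives $\dim I\le\ell/4$. Regard $\Spec B$ as a subscheme of $Z$, and put $X=C'\cap\Spec B$. The maximal ideal $\mathfrak m_X$ of $\cO_X$ satisfies
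\[
\mathfrak m_X^{n+1}=0,\qquad\dim\mathfrak m_X^n\ge\ell/2-\ell/4=\ell/4 .
\]

\emph{Step 4: the divisor $D=D(C',X)$ has degree at least $n\ell/4$.} For a branch $q$ of $C'$ at $p$, let $\mu_q$ be the least order at $q$ of an element of $\mathfrak m_p$. Choose $y\in\mathfrak m_p$ of order $\mu_q$ at every $q$. Let $N$ be the image of $\mathfrak m_p^n$ in $\bigoplus_qK[t_q]/(t_q^{D_q})$. Its component at $q$ is zero unless $D_q>n\mu_q$. Hence
\[
\dim N/yN=\dim\ker(y\colon N\to N)\le\sum_{q:\,D_q>n\mu_q}\mu_q\le\frac{\deg D}{n}.
\]
By the definition of $D$, the module $N$ maps onto $\mathfrak m_X^n$. This last module is killed by $y$. So $\dim N/yN\ge\ell/4$, as required.

\emph{Conclusion.} Steps 1 and 4 and Lemma \ref{local}(1) give
\[
\frac{n\ell}4\le\deg D\le2je+\ell\le\frac{32e^2}{\ell}+2e+\ell\le\ell\Bigl(\frac{6e}\ell+1\Bigr)^2 .
\]
Thus $e\ge\ell(\sqrt n-2)/12$. Since $n\ge16$ and $s=2\ell$, this is at least $s\sqrt n/48$. This proves \eqref{claim} and Theorem \ref{C}. \qed

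\begin{thebibliography}{99}
\bibitem{Bgap} E. Ballico, Gaps in the pairs (border rank, symmetric rank) for symmetric tensors, Sarajevo J. Math. 9 (2013), 169--181.
\bibitem{B5} E. Ballico, On the ranks of homogeneous polynomials of degree at least 9 and border rank 5, Note Mat. 38.
\bibitem{BB} E. Ballico, A. Bernardi, Decomposition of homogeneous polynomials with low rank, Math. Z. 271 (2012), 1141--1149.
\bibitem{BB4} E. Ballico, A. Bernardi, Stratification of the fourth secant variety of Veronese variety via the symmetric rank, arXiv:1005.3465.
\bibitem{BC} E. Ballico, L. Chiantini, Sets computing the symmetric tensor rank, Mediterr. J. Math. 10 (2013).
\bibitem{Ban} I. Banerjee, Error terms for the motives of discriminant complements and a Cayley--Bacharach theorem, arXiv:2403.07272.
\bibitem{BCD} F. Bastianelli, R. Cortini, P. De Poi, The gonality theorem of Noether for hypersurfaces, J. Algebraic Geom. 23 (2014).
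\bibitem{BGI} A. Bernardi, A. Gimigliano, M. Id\`a, Computing symmetric rank for symmetric tensors, J. Symbolic Comput. 46 (2011).
\bibitem{BGM} A. Bigatti, A. V. Geramita, J. Migliore, Geometric consequences of extremal behavior in a theorem of Macaulay, Trans. Amer. Math. Soc. 346 (1994).
\bibitem{BGL} J. Buczy\'nski, A. Ginensky, J. M. Landsberg, Determinantal equations for secant varieties and the Eisenbud--Koh--Stillman conjecture, arXiv:1007.0192.
\bibitem{CCG} E. Carlini, M. V. Catalisano, A. V. Geramita, The solution to the Waring problem for monomials and the sum of coprime monomials, J. Algebra 370 (2012).
\bibitem{CS} G. Comas, M. Seiguer, On the rank of a binary form, Found. Comput. Math. 11 (2011), 65--78.
\bibitem{DGIJL} P. Dutta, F. Gesmundo, C. Ikenmeyer, G. Jindal, V. Lysikov, Fixed-parameter debordering of Waring rank, arXiv:2401.07631.
\bibitem{EP} Ph. Ellia, C. Peskine, Groupes de points de $\PP^2$: caract\`ere et position uniforme, in Lecture Notes in Math. 1417, Springer, 1990.
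\bibitem{Gi} D. Giaimo, On the Castelnuovo--Mumford regularity of connected curves, Trans. Amer. Math. Soc. 358 (2006).
\bibitem{Gr} M. Green, Generic initial ideals, in Six Lectures on Commutative Algebra, Progr. Math. 166, Birkh\"auser, 1998.
\bibitem{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, On a theorem of Castelnuovo, and the equations defining space curves, Invent. Math. 72 (1983).
\bibitem{HKM} Y. Huang, B. Kadets, O. Martin, Low degree subvarieties of universal hypersurfaces, arXiv:2506.08848.
\bibitem{LT} J. M. Landsberg, Z. Teitler, On the ranks and border ranks of symmetric tensors, Found. Comput. Math. 10 (2010), 339--366.
\bibitem{LP} A. F. Lopez, G. P. Pirola, On the curves through a general point of a smooth surface in $\PP^3$, Math. Z. 219 (1995).
\bibitem{LoP} B. Lovitz, F. Petrov, A generalization of Kruskal's theorem on tensor decomposition, Forum Math. Sigma 11 (2023).
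\bibitem{Pi} N. Picoco, Geometry of points satisfying Cayley--Bacharach conditions and applications, arXiv:2201.01665.
\bibitem{Sh} A. Shpilka, Improved debordering of Waring rank, preprint, 2025.
\bibitem{W} Y. Wang, Sparse supports of lattice eigenfunctions: quantitative growth and algebraic rigidity, arXiv:2608.01673.
\end{thebibliography}

\end{document}
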